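\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=2cm, right=2cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
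\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}

\title{Sobolev instability for transport equations\\ by volume contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Rivi\`ere and Rotolo on the exponential growth of Sobolev norms for time dependent perturbations of Morse-Smale transport equations. Near a source of the vector field, the equation carries the $L^2$ mass into a set of exponentially small volume, and the Sobolev embedding then forces the growth. The proof uses neither an escape function nor microlocal analysis. It applies to an open and dense set of initial data, and it gives the generic instability of resonant transport equations on the two-dimensional torus. A separate short argument covers pseudodifferential perturbations.
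\end{abstract}

\section{Introduction and main results}

This article is about the transfer of energy to high frequencies in linear transport equations with time dependent coefficients. When the $L^2$ norm is conserved, such a transfer is measured by the growth of the positive Sobolev norms. Rivi\`ere and Rotolo~\cite{RR} proved that this growth is exponential for small perturbations of Morse-Smale transport equations, and they applied their theorem to resonant equations on tori. Our purpose is to derive both results from a simple estimate on volumes. We start with the application.

Let $\T:=\R/2\pi\Z$, $\nu\in\Z^n$ and $V\in C^\infty(\T\times\T^n;\R^n)$, and consider
\begin{equation}\label{e.torus}
\partial_t u_\e=(\nu+\e V(t,x))\cdot\nabla_x u_\e+\frac{\e}{2}\dv_x(V(t,x))\,u_\e,\qquad x\in\T^n,\ t\in\R.
\end{equation}
For $\e=0$, solutions are translated at constant speed, so their Sobolev norms $\norm{\cdot}_\sigma$ (see~\eqref{e.sobolev}) do not change. The perturbation is resonant, in the sense that its period $2\pi$ is also a period of this free motion. For non-resonant frequencies, we refer to the reducibility theorem of~\cite{BLM}.

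\begin{theorem}\label{t.torus}
Let $n=2$ and $\nu\in\Z^2$. For every $V$ in an open and dense subset $\mathcal O_\nu$ of the Fr\'echet space $C^\infty(\T^3;\R^2)$, there are $\delta_0\in(0,1]$ and $v\in C^\infty(\T^2)$, with $\norm{v}_{L^2}=1$, which have the following property. For all $0\le\sigma\le1$ and $0\le\e\le\delta_0$, the solutions of~\eqref{e.torus} satisfy
\begin{equation}\label{e.growth.torus}
\norm{u_\e(0)-v}_\sigma\le\tfrac13\quad\Longrightarrow\quad \norm{u_\e(t)}_\sigma\ge\delta_0e^{\delta_0\sigma\e t}\norm{u_\e(0)}_\sigma\quad\text{for all }t\ge0.
\end{equation}
\end{theorem}

This contains~\cite[Th.~1.1]{RR}. As in that work, $\mathcal O_\nu$ consists of those $V$ whose resonant average
\begin{equation}\label{e.average}
\langle V\rangle_\nu(x):=\frac1{2\pi}\int_0^{2\pi}V(\tau,x-\tau\nu)\,\di\tau
\end{equation}
is Morse-Smale. The dimension matters only for the density of this set, which comes from Peixoto's theorem~\cite{Peixoto}. Theorem~\ref{t.torus.n} is the statement for arbitrary $n$.

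\subsection{Morse-Smale transport equations on compact manifolds}

Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $n\ge1$. Volumes, divergences, Jacobians and $L^2$ norms are taken with respect to the Riemannian measure. The Sobolev space $\cH^\sigma(M)$ carries the norm
\begin{equation}\label{e.sobolev}
\norm{u}_\sigma:=\norm{(1-\Delta_g)^{\sigma/2}u}_{L^2(M)}.
\end{equation}
Write $\fX(M)$ for the Fr\'echet space of smooth vector fields, and $\cL_Yu:=\di u(Y)$. Given $V\in\fX(M)$ and a bounded continuous map $\cP\in C^0_b(\R;\fX(M))$, we study
\begin{equation}\label{e.transport}
\partial_tu_\e=\cL_{V+\e\cP(t)}u_\e+\frac12\dv(V+\e\cP(t))\,u_\e.
\end{equation}

\begin{theorem}\label{t.main}
Let $V$ be a Morse-Smale vector field (Definition~\ref{d.MS}), with at least one critical point if $n=1$, and let $\cP\in C^0_b(\R;\fX(M))$. There are $\delta_0\in(0,1]$ and $v\in C^\infty(M)$, with $\norm{v}_{L^2}=1$, such that for all $0\le\sigma\le1$ and $0\le\e\le\delta_0$ the solutions of~\eqref{e.transport} satisfy
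\begin{equation}\label{e.growth}
\norm{u_\e(0)-v}_\sigma\le\tfrac13\quad\Longrightarrow\quad\norm{u_\e(t)}_\sigma\ge\delta_0e^{\delta_0\sigma t}\norm{u_\e(0)}_\sigma\quad\text{for all }t\ge0.
\end{equation}
\end{theorem}

The main theorem of Rivi\`ere and Rotolo~\cite[Th.~1.2]{RR} is this statement in the smaller range $\sigma\le\delta_0$, $\e\le\delta_0\sigma^2$, with a ball whose center and radius may depend on $\e$ and $\sigma$. We also obtain exponential growth of $\norm{u_\e(t)}_\sigma$, for every $\sigma>0$, on an open and \emph{dense} set of initial data (Theorem~\ref{t.general}).

The proof consists of three observations.
\begin{enumerate}
\item The measure $|u_\e(t)|^2\,\di\!\vol$ is transported by the flow of $-(V+\e\cP(t))$.
\item The field $V$ has a source, that is, a repelling critical point or closed orbit. In a fixed time, the flow of $-V$ sends a neighborhood $K$ of this source into its interior and divides volumes in $K$ by more than two. Both properties survive small perturbations. The mass that starts in $K$ is therefore contained, at time $t$, in a set of volume $O(e^{-\gamma t})$.
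\item By the Sobolev embedding, a function with a fixed share of its mass on such a set must have exponentially large frequencies.
\end{enumerate}
Apart from basic facts on ordinary differential equations, the only results quoted in the proof are the unstable manifold theorem and the embedding $\cH^n(M)\subset L^\infty(M)$.

\begin{remark}
Rivi\`ere and Rotolo also allow lower order pseudodifferential terms in the equation~\cite[Th.~4.12]{RR}. The first observation fails in that case. We recover their result in Appendix~\ref{a.pseudo}, using the same source and the standard symbolic calculus. The proofs of Theorems~\ref{t.torus} and~\ref{t.main} do not depend on that appendix.
\end{remark}

\subsection{Comparison with earlier work}

The proof in~\cite{RR} is a positive commutator argument, a method used for Schr\"odinger equations by Maspero~\cite{Maspero}. It requires a global escape function on $T^*M$ in the spirit of~\cite{FS}. That function is built from Meyer's energy function~\cite{Meyer} and from the description in~\cite{DR, Meddane} of the attractors and repellers of the lifted flow, including their compactness. It is then quantized, and the growth follows from the sharp G\aa rding inequality for rapidly oscillating data. Rotolo~\cite{Rotolo} treats~\eqref{e.torus} on the circle, again by an escape function and the G\aa rding inequality. We know of no other proofs of these results. None of the ingredients just listed enters our proof of Theorem~\ref{t.main}, and neither does the transversality of stable and unstable manifolds. On the torus, we replace the normal form of~\cite{RR} with classical first order averaging of the characteristics~\cite{SVM}. The genericity argument is the one of~\cite{RR}.

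The ideas we combine are classical. For a one-dimensional cavity with a periodically moving wall, the concentration of characteristics on attracting periodic orbits is known to produce exponential growth of the energy~\cite{MG, dlLP}. Lemma~\ref{l.uncertainty} is a local uncertainty inequality (see~\cite{FoSi}), proved by the splitting into low and high frequencies familiar from Nash's inequality. What we add is the remark that, for~\eqref{e.transport}, this inequality and the contraction of volume near one source suffice in every dimension.

\paragraph{Organization of the article.} Section~\ref{s.dyn} recalls why a source exists and how the equation is solved by characteristics. Section~\ref{s.trap} gives the volume estimate, and Section~\ref{s.growth} deduces Theorem~\ref{t.main}. Theorem~\ref{t.torus} is proved in Section~\ref{s.torus}. Appendix~\ref{a.dyn} fixes the dynamical vocabulary, and Appendix~\ref{a.pseudo} deals with pseudodifferential perturbations.

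\section{Review of the dynamics}\label{s.dyn}

The material in this section is standard. Paragraph~\ref{ss.MS} concerns the flow $\varphi_V^t$ of $V$, and paragraph~\ref{ss.char} concerns its perturbations.

\subsection{Morse-Smale flows and their sources}\label{ss.MS}

\begin{definition}\label{d.MS}
A field $V\in\fX(M)$ is \emph{Morse-Smale} if its nonwandering set is a finite union of hyperbolic critical elements (critical points and closed orbits) whose stable and unstable manifolds meet transversally. A critical element $\Lambda$ is a \emph{source} if $\dim\Lambda<n$ and all its multipliers (see Appendix~\ref{a.dyn}) have modulus greater than $1$.
\end{definition}

The Morse-Smale assumption is used only through the next lemma.

\begin{lemma}\label{l.source}
A Morse-Smale vector field, with at least one critical point if $n=1$, has a source.
\end{lemma}

\begin{proof}
Replace $M$ with one of its connected components, chosen to contain a critical point if $n=1$. All critical elements then have dimension less than $n$. The $\alpha$-limit set of a point is a nonempty connected subset of the nonwandering set, so it lies in one critical element. Thus $M$ is the union of the finitely many unstable manifolds $W^u(\Lambda)$. If $\Lambda$ is not a source, then $W^u(\Lambda)$ is an immersed submanifold of dimension less than $n$, and it has volume zero. Hence some $\Lambda$ is a source.
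\end{proof}

\subsection{Perturbed flows and transport of mass}\label{ss.char}

To treat~\eqref{e.torus} and~\eqref{e.transport} together, we only ask the perturbation to be small after integration in time.

\begin{definition}\label{d.admissible}
A family $(X_\e)_{0\le\e\le1}$ in $C^0(\R;\fX(M))$ is an \emph{admissible perturbation} of $V$ if there is $C>0$ such that, for all $\e$ and all $s\le t$,
\[
\norm{X_\e(t)}_{C^2}\le C,\qquad \Big\lVert\int_s^t(X_\e(\tau)-V)\,\di\tau\Big\rVert_{C^1}\le C\e(1+t-s).
\]
\end{definition}

The family $X_\e=V+\e\cP$ is admissible. For any admissible family, consider the equation
\begin{equation}\label{e.general}
\partial_tu_\e=\cL_{X_\e(t)}u_\e+\frac12\dv(X_\e(t))\,u_\e,
\end{equation}
and let $\varphi^\e_{t,s}$ be the flow of $-X_\e$ from time $s$ to time $t$. By Liouville's formula, the Jacobian $J_t:=\Jac\varphi^\e_{t,0}$ satisfies $\partial_tJ_t=-(\dv X_\e(t)\circ\varphi^\e_{t,0})J_t$. So~\eqref{e.general} says exactly that $J_t^{1/2}\,u_\e(t)\circ\varphi^\e_{t,0}$ is independent of $t$. This solves the Cauchy problem in every $\cH^\sigma$, $\sigma\geq 0$, and a change of variables gives
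\begin{equation}\label{e.mass}
\norm{u_\e(t)}_{L^2(\varphi^\e_{t,0}(E))}=\norm{u_\e(0)}_{L^2(E)}\quad\text{for every measurable }E\subset M.
\end{equation}
In particular, $\norm{u_\e(t)}_0$ is constant.

\begin{lemma}\label{l.flow}
Let $(X_\e)$ be an admissible perturbation of $V$ and let $T>0$. As $\e\to0$, the maps $\varphi^\e_{s+T,s}$ converge to $\varphi_V^{-T}$ in the $C^1$ topology, uniformly in $s\in\R$.
\end{lemma}

For $X_\e=V+\e\cP$, this is the usual continuous dependence of a flow on its generator. The general case is needed only in Section~\ref{s.torus}.

\begin{proof}
Embed $M$ in a Euclidean space. For $x\in M$ and $s\le t\le s+T$, set $x(t):=\varphi^\e_{t,s}(x)$, $y(t):=\varphi_V^{s-t}(x)$ and $Z(t,\cdot):=\int_s^t(X_\e(\tau)-V)\,\di\tau$. Since $Z(t,\cdot)=O(\e)$ in $C^1$,
\[
\frac{\di}{\di t}\big(x(t)+Z(t,x(t))\big)=-V(x(t))-\di_xZ(t,x(t))X_\e(t,x(t))=-V(x(t))+O(\e).
\]
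Hence $|x(t)-y(t)|\le C\e+C\int_s^t|x(\tau)-y(\tau)|\,\di\tau$. Gr\"onwall's lemma gives $|x(t)-y(t)|=O(\e)$, uniformly in $x$ and $s$, which is the convergence in $C^0$. The fields $X_\e(t)$ are bounded in $C^2$, so the maps $\varphi^\e_{s+T,s}$ are bounded in $C^2$ as well. By the Arzel\`a-Ascoli theorem, the convergence holds in $C^1$.
\end{proof}

\section{Construction of the trapping region}\label{s.trap}

The following proposition is all the dynamical information that we need.

\begin{proposition}\label{p.volume}
Let $V\in\fX(M)$ have a source $\Lambda$, and let $(X_\e)$ be an admissible perturbation of $V$. There are a compact neighborhood $K$ of $\Lambda$ and constants $\e_0,\gamma,C_0>0$ such that
\begin{equation}\label{e.volume}
\vol(\varphi^\e_{t,0}(K))\le C_0e^{-\gamma t}\quad\text{for all }t\ge0\text{ and }0\le\e\le\e_0.
\end{equation}
\end{proposition}

We begin with the unperturbed flow. Set $K_\eta:=\{x\in M:\dist(x,\Lambda)\le\eta\}$. For $x\in\Lambda$, identify $N_x:=T_xM/T_x\Lambda$ with the orthogonal complement of $T_x\Lambda$.

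\begin{lemma}\label{l.trap}
There is $T>0$ such that $F:=\varphi_V^{-T}$ fixes every $x\in\Lambda$ and $\di F(x)$ induces on $N_x$ a map $Q_x$ of norm at most $1/4$. Moreover, for all small $\eta>0$,
\begin{equation}\label{e.trap}
F(K_\eta)\subset K_{\eta/2}\qquad\text{and}\qquad\Jac F<\tfrac12\ \text{ on }K_\eta.
\end{equation}
\end{lemma}

\begin{proof}
With the notation of Appendix~\ref{a.dyn}, take $T=mT_0$ with $m$ a positive integer, so that $Q_x=P_x^{-m}$. The maps $P_x^{-1}$ have spectral radius less than $1$, and they are conjugate to one another by uniformly bounded maps. Hence $\sup_{x\in\Lambda}\norm{Q_x}\le1/4$ for $m$ large.

In the splitting $T_xM=T_x\Lambda\oplus N_x$, the differential $\di F(x)$ is block triangular, with diagonal blocks $\mathrm{Id}$ and $Q_x$. As $N_x\ne\{0\}$, we get $\Jac F(x)=|\det Q_x|\le1/4$ on $\Lambda$, and so $\Jac F<1/2$ near $\Lambda$. Finally, a point of $K_\eta$ can be written $\exp_xw$ with $x\in\Lambda$, $w\in N_x$ and $|w|\le\eta$. For $\eta$ small, Taylor's formula gives
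\[
\dist(F(\exp_xw),\Lambda)=|Q_xw|+O(|w|^2)\le\eta/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.volume}]
Fix $T$ and $K:=K_\eta$ as in Lemma~\ref{l.trap}. By~\eqref{e.trap} and Lemma~\ref{l.flow}, there is $\e_0>0$ such that, for $\e\le\e_0$ and every $s$,
\[
\varphi^\e_{s+T,s}(K)\subset K\qquad\text{and}\qquad\Jac\varphi^\e_{s+T,s}\le\tfrac12\ \text{ on }K.
\]
By induction, $\varphi^\e_{kT,0}(K)$ is a subset of $K$ of volume at most $2^{-k}\vol(K)$. For $kT\le t<(k+1)T$, the Jacobian of $\varphi^\e_{t,kT}$ is at most $\exp(T\sup|\dv X_\e|)$, which is bounded independently of $\e$. This proves~\eqref{e.volume} with $\gamma=T^{-1}\ln2$.
\end{proof}

\section{Concentration and growth of Sobolev norms}\label{s.growth}

We now turn the volume estimate into a lower bound for Sobolev norms. The result is the following stronger form of Theorem~\ref{t.main}.

\begin{theorem}\label{t.general}
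In the setting of Proposition~\ref{p.volume}, there are $c\in(0,1]$ and $\lambda>0$ with the following property. Let $0\le\e\le\e_0$, $\sigma\ge0$ and $0<\mu\le1$. If $u_\e(0)\in\cH^\sigma(M)$ and $\norm{u_\e(0)}_{L^2(K)}\ge\mu\norm{u_\e(0)}_0$, then the solution of~\eqref{e.general} satisfies
\begin{equation}\label{e.lower}
\norm{u_\e(t)}_\sigma\ge\frac\mu2\,\big(c\mu e^{\lambda t}\big)^\sigma\norm{u_\e(0)}_0\quad\text{for all }t\ge0.
\end{equation}
\end{theorem}

Thus, for $\sigma>0$, every datum that does not vanish almost everywhere on $K$ gives exponential growth. These data form the complement of a proper closed subspace of $\cH^\sigma(M)$, hence an open and dense set.

\subsection{An uncertainty inequality and proof of Theorem~\ref{t.general}}

\begin{lemma}\label{l.uncertainty}
There is $C_1>0$ such that, for all measurable $E\subset M$, $N>0$, $\sigma\ge0$ and $u\in\cH^\sigma(M)$,
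\[
\norm{u}_{L^2(E)}\le C_1\vol(E)^{1/2}N^n\norm{u}_0+N^{-\sigma}\norm{u}_\sigma.
\]
\end{lemma}

\begin{proof}
Write $u=u_1+u_2$, where $u_1$ is the orthogonal projection of $u$ on the eigenspaces of $(1-\Delta_g)^{1/2}$ with eigenvalue at most $N$. Then $\norm{u_2}_0\le N^{-\sigma}\norm{u}_\sigma$. The Sobolev embedding gives $\norm{u_1}_{L^\infty}\le C_1\norm{u_1}_n\le C_1N^n\norm{u}_0$. It remains to use $\norm{u}_{L^2(E)}\le\vol(E)^{1/2}\norm{u_1}_{L^\infty}+\norm{u_2}_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.general}]
Apply Lemma~\ref{l.uncertainty} to $u_\e(t)$ and $E=\varphi^\e_{t,0}(K)$. By~\eqref{e.mass} and~\eqref{e.volume},
\[
\mu\norm{u_\e(0)}_0\le\norm{u_\e(t)}_{L^2(E)}\le C_1C_0^{1/2}e^{-\gamma t/2}N^n\norm{u_\e(0)}_0+N^{-\sigma}\norm{u_\e(t)}_\sigma.
\]
Set $\lambda:=\gamma/(2n)$, choose $c\in(0,1]$ with $C_1C_0^{1/2}c^n\le1/2$, and take $N=c\mu e^{\lambda t}$. The first term on the right is then at most $\frac\mu2\norm{u_\e(0)}_0$, and~\eqref{e.lower} follows.
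\end{proof}

\subsection{Initial data and end of the proof of Theorem~\ref{t.main}}

\begin{corollary}\label{c.ball}
Let $V$ have a source and let $(X_\e)$ be an admissible perturbation of $V$. Then the conclusion of Theorem~\ref{t.main} holds for the solutions of~\eqref{e.general}.
\end{corollary}

\begin{proof}
Take any smooth $v$ supported in $K$ with $\norm{v}_0=1$. Let $0\le\sigma\le1$ and $\norm{u_\e(0)-v}_\sigma\le1/3$. Then
\[
\tfrac23\le\norm{u_\e(0)}_{L^2(K)}\le\norm{u_\e(0)}_0\le\tfrac43\qquad\text{and}\qquad\norm{u_\e(0)}_\sigma\le\norm{v}_1+1.
\]
For $\e\le\e_0$, estimate~\eqref{e.lower} with $\mu=1/2$ gives $\norm{u_\e(t)}_\sigma\ge\frac c{12}e^{\lambda\sigma t}$. Hence~\eqref{e.growth} holds with
\[
\delta_0:=\min\Big\{\e_0,\ \lambda,\ \frac{c}{12(\norm{v}_1+1)}\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.source}, Corollary~\ref{c.ball} applies to $X_\e=V+\e\cP$.
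\end{proof}

\section{Application to resonant equations on tori}\label{s.torus}

We return to~\eqref{e.torus}. We first prove instability in any dimension under a condition on the average~\eqref{e.average}, and then check that this condition is generic when $n=2$.

\subsection{Reduction to the resonant average}

In view of Lemma~\ref{l.source}, the next statement contains~\cite[Th.~5.5]{RR}.

\begin{theorem}\label{t.torus.n}
Let $n\ge1$, $\nu\in\Z^n$ and $V\in C^\infty(\T^{n+1};\R^n)$. If $\langle V\rangle_\nu$ has a source, there are $\delta_0\in(0,1]$ and $v\in C^\infty(\T^n)$, with $\norm{v}_0=1$, such that~\eqref{e.growth.torus} holds for all $0\le\sigma\le1$ and $0\le\e\le\delta_0$.
\end{theorem}

\begin{proof}
For $\e=0$ the Sobolev norms are conserved, so any $\delta_0\le1$ works. For $\e>0$, the function $w_\e(\tau,x):=u_\e(\tau/\e,x-\nu\tau/\e)$ solves~\eqref{e.general} in the time variable $\tau$, with
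\[
X_\e(\tau,x):=V(\tau/\e,\,x-\nu\tau/\e).
\]
These fields are bounded in $C^2(\T^n)$. They are $2\pi\e$-periodic in $\tau$ with mean $\langle V\rangle_\nu$, so the integral of $X_\e-\langle V\rangle_\nu$ over any time interval is $O(\e)$ in $C^1(\T^n)$. Together with $X_0:=\langle V\rangle_\nu$, they form an admissible perturbation of $\langle V\rangle_\nu$. Since $w_\e(0)=u_\e(0)$ and $\norm{w_\e(\e t)}_\sigma=\norm{u_\e(t)}_\sigma$, Corollary~\ref{c.ball} gives the result.
\end{proof}

\subsection{Genericity and proof of Theorem~\ref{t.torus}}

Here we follow~\cite[Sect.~5.2]{RR}. Peixoto's theorem~\cite{Peixoto} (see also~\cite[Ch.~4]{PdM}) states that, on a compact orientable surface, the Morse-Smale fields are open and dense among $C^k$ vector fields for each $k\ge1$. Consequently, the smooth ones are open and dense in $\fX(\T^2)$.

Let $\mathcal O_\nu$ be the set of $V$ such that $\langle V\rangle_\nu$ is Morse-Smale. It is open because $V\mapsto\langle V\rangle_\nu$ is continuous. Given any $V$, choose Morse-Smale fields $W_j\to\langle V\rangle_\nu$ in $\fX(\T^2)$. Then
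\[
V_j(t,x):=V(t,x)+(W_j-\langle V\rangle_\nu)(x+t\nu)
\]
converges to $V$, and $\langle V_j\rangle_\nu=W_j$. So $\mathcal O_\nu$ is dense. Theorem~\ref{t.torus} now follows from Lemma~\ref{l.source} and Theorem~\ref{t.torus.n}.\qed

\appendix
\section{Vocabulary from dynamical systems}\label{a.dyn}

The definitions and facts below can be found in~\cite[Ch.~1--4]{PdM}.

Let $\Lambda$ be a critical element of $V$. Let $T_0$ be its period if it is a closed orbit, and set $T_0:=1$ if it is a critical point. The map $\varphi_V^{T_0}$ fixes every $x\in\Lambda$, so its differential induces an automorphism $P_x$ of $T_xM/T_x\Lambda$. This is the linearized Poincar\'e map for a closed orbit, and it is $e^{\di V(x)}$ for a critical point. Any two of the maps $P_x$ are conjugate through some $\di\varphi_V^s$ with $0\le s\le T_0$. Their common eigenvalues are the \emph{multipliers} of $\Lambda$, and $\Lambda$ is \emph{hyperbolic} if no multiplier has modulus $1$.

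A point is \emph{nonwandering} if each of its neighborhoods $U$ meets $\varphi_V^t(U)$ for arbitrarily large $t$. The \emph{$\alpha$-limit set} $\alpha(x)$ is the set of limit points of $\varphi_V^t(x)$ as $t\to-\infty$. On a compact manifold it is nonempty and connected, and its points are nonwandering. The \emph{unstable manifold} of $\Lambda$ is $W^u(\Lambda):=\{x:\alpha(x)\subset\Lambda\}$, and the stable manifold is obtained by reversing time. For hyperbolic $\Lambda$, the unstable manifold theorem states that $W^u(\Lambda)$ is an injectively immersed submanifold of dimension $\dim\Lambda+d$. Here $d$ is the number of multipliers of modulus greater than $1$, counted with multiplicity.

\section{Generalized transport equations}\label{a.pseudo}

Let $\Psi^m(M)$ denote the pseudodifferential operators with symbols in $S^m_{1,0}$, and fix $0\le\rho<1$. We consider
\begin{equation}\label{e.pseudo}
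\partial_tu=L_\e(t)u,\qquad L_\e:=\cL_{X_\e}+\tfrac12\dv X_\e+iB_\e+\e R_\e,\qquad X_\e:=V+\e\cP_\e.
\end{equation}
Here $\cP_\e(t)\in\fX(M)$, $B_\e(t)=B_\e(t)^*\in\Psi^\rho(M)$ and $R_\e(t)\in\Psi^0(M)$ are continuous in $t$, and bounded uniformly in $t\in\R$ and $\e\in[0,1]$. The equations of~\cite[Sect.~4.2]{RR} have this form, because a skew adjoint quantization of $i\xi(X_\e)$ differs from $\cL_{X_\e}+\frac12\dv X_\e$ by a skew adjoint operator of order $0$.

\begin{theorem}\label{t.pseudo}
Suppose that $V$ has a source. There is $\delta_0\in(0,1]$ such that, for each $0\le\sigma\le\delta_0$, there are $v\in C^\infty(M)$ and $r>0$ with the following property. For all $0\le\e\le\delta_0\sigma$, the solutions of~\eqref{e.pseudo} satisfy
\[
\norm{u(0)-v}_\sigma\le r\quad\Longrightarrow\quad\norm{u(t)}_\sigma\ge\delta_0e^{\delta_0\sigma t}\norm{u(0)}_\sigma\quad\text{for all }t\ge0.
\]
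\end{theorem}

With Lemma~\ref{l.source}, this contains~\cite[Th.~4.12]{RR}, where $\e\le\delta_0\sigma^2$. In the proof, the trapping region becomes a cone in $T^*M$ on which frequencies double in time $T$. The use of Egorov's theorem over one time step is in the spirit of~\cite{FRS}, and the localization is that of radial estimates~\cite[App.~E]{DZ}. As in~\cite{RR}, we use a weight of small positive order and oscillating initial data.

\subsection{Pseudodifferential preliminaries}

We use the symbolic calculus of~\cite[Sect.~18.1]{Hormander}, whose estimates are uniform over bounded sets of symbols. Fix a quantization and $0<\sigma\le1/2$. A \emph{weight} is a smooth nonnegative function $a$ on $T^*M\setminus\{0\}$ that is positively homogeneous of degree $\sigma$. We write $\Op(a)$ for its quantization, after a fixed cutoff near the zero section. Constants denoted by $C$ may depend on $\sigma$, but not on $\e$, on time or on $u$. We need three standard facts.

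\begin{enumerate}
\item[(a)] If $a\le b$ are weights in a bounded subset of $C^\infty(S^*M)$, then $\norm{\Op(a)u}_0\le\norm{\Op(b)u}_0+C\norm{u}_0$. Indeed, $\Op(b)^*\Op(b)-\Op(a)^*\Op(a)$ has order $2\sigma\le1$ and nonnegative principal symbol, so it is bounded below by the sharp G\aa rding inequality~\cite[Th.~18.1.14]{Hormander}.
\item[(b)] The operator $\Op(|\xi|^\sigma)-(1-\Delta_g)^{\sigma/2}$ is bounded on $L^2$. If $\psi,\phi\in C^\infty(M)$, with $\phi$ real and $\di\phi\ne0$ on the support of $\psi$, then $N^{-\sigma}\norm{\Op(a)(\psi e^{iN\phi})}_0\to\norm{a(\cdot,\di\phi)\psi}_0$ as $N\to\infty$. See~\cite{Shubin}.
\item[(c)] Equation~\eqref{e.pseudo} is symmetric hyperbolic, so it has a propagator $U(t,s)$ that is bounded on every Sobolev space~\cite[Sect.~23.1]{Hormander}. Let $\beta>0$ bound the norms of the $R_\e(t)$ on $L^2$. The other terms of $L_\e$ are skew adjoint, so $\norm{U(t,s)}_{L^2\to L^2}\le e^{\beta\e|t-s|}$.
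\end{enumerate}

\subsection{A trapping cone}

Let $T$ and $F$ be as in Lemma~\ref{l.trap}. The symplectic lift of a diffeomorphism $f$ is the map $(x,\xi)\mapsto(f(x),\xi\circ\di f(x)^{-1})$. Let $\Phi_{t,s}$ be the lift of $\varphi^\e_{t,s}$.

\begin{lemma}\label{l.cone}
There are $\e_1>0$ and a smooth function $\chi:T^*M\setminus\{0\}\to[0,1]$, homogeneous of degree $0$ and equal to $1$ on a nonempty open set, such that $a_\sigma:=\chi|\xi|^\sigma$ satisfies
\[
a_\sigma\circ\Phi_{s+T,s}\ge2^\sigma a_\sigma\quad\text{for all }\sigma>0,\ s\in\R\text{ and }0\le\e\le\e_1.
\]
\end{lemma}

\begin{proof}
For $\eta\ge0$, set
\[
\Gamma_\eta:=\{(x,\xi):\ \xi\ne0,\ x\in K_\eta,\ |\xi(V(x))|\le\eta|\xi|\}.
\]
Note that $\Gamma_{\eta'}$ lies in the interior of $\Gamma_\eta$ when $\eta'<\eta$. Let $(x',\xi')$ be the image of $(x,\xi)$ under the lift of $F$. Since $F$ preserves $V$, we have $\xi'(V(x'))=\xi(V(x))$.

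The set $\Gamma_0$ consists of the nonzero elements of the dual spaces $N_x^*$, $x\in\Lambda$, so it is not empty. On it $\xi=\xi'\circ Q_x$, whence $|\xi'|\ge4|\xi|$. By homogeneity and compactness, we can fix $\eta>0$ such that~\eqref{e.trap} holds and $|\xi'|\ge3|\xi|$ on $\Gamma_\eta$. The lift of $F$ then maps $\Gamma_\eta$ into $\Gamma_{\eta/2}$.

By Lemma~\ref{l.flow}, for $\e$ small and all $s$, the map $\Phi_{s+T,s}$ sends $\Gamma_\eta$ into $\Gamma_{3\eta/4}$ and at least doubles $|\xi|$ on $\Gamma_\eta$. It suffices to take $\chi$ supported in $\Gamma_\eta$ and equal to $1$ on $\Gamma_{3\eta/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.pseudo}}

Let $D\ge1$ bound $\norm{\di\varphi^\e_{t,s}}$ for $0\le t-s\le T$ and $0\le\e\le1$, and set
\[
\kappa:=\frac{2\ln2}{3T},\qquad\delta_0:=\min\Big\{\e_1,\ 1-\rho,\ \frac{\ln2}{3\beta T},\ \kappa,\ \frac1{4D}\Big\}.
\]
If $\sigma=0$, then $\e=0$ and the $L^2$ norm is conserved, which proves the claim. So let $0<\sigma\le\delta_0$ and $0\le\e\le\delta_0\sigma$. Put $q:=2^{\sigma/3}$, so that $e^{\beta\e T}\le q$.

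\begin{lemma}\label{l.egorov}
Given weights $a$ and $b$, there is $C>0$ with the following property. If $0\le t-s\le T$ and $a\le b\circ\Phi_{t,s}$, then every $\cH^\sigma$ solution of~\eqref{e.pseudo} satisfies
\[
\norm{\Op(a)u(s)}_0\le q\norm{\Op(b)u(t)}_0+C\norm{u(s)}_0.
\]
\end{lemma}

\begin{proof}
By density, we may assume that $u(s)$ is smooth. The weights $b_\tau:=b\circ\Phi_{t,\tau}$, $s\le\tau\le t$, are bounded in $C^\infty(S^*M)$, uniformly in $s,t,\e$. They satisfy $\partial_\tau b_\tau=H_pb_\tau$, where $p:=\xi(X_\e(\tau,x))$ and $H_p:=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$. Now $H_pb_\tau$ is the principal symbol of $[\cL_{X_\e(\tau)},\Op(b_\tau)]$, and the other terms of $L_\e$ have order at most $\rho$. Hence
\[
G(\tau):=\Op(\partial_\tau b_\tau)-[L_\e(\tau),\Op(b_\tau)]
\]
is bounded in $\Psi^{\sigma+\rho-1}(M)\subset\Psi^0(M)$, and so it is uniformly bounded on $L^2$. The function $w(\tau):=\Op(b_\tau)u(\tau)$ solves $\partial_\tau w=L_\e w+Gu$. By Duhamel's formula and (c),
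\[
\norm{w(s)}_0\le q\norm{w(t)}_0+C\norm{u(s)}_0.
\]
Since $b_t=b$ and $a\le b_s$, the lemma follows from (a).
\end{proof}

Set $y_k:=\norm{\Op(a_\sigma)u(kT)}_0$, and recall from (c) that $\norm{u(t)}_0\le q^{t/T}\norm{u(0)}_0$ for $t\geq0$. By Lemma~\ref{l.cone}, we can apply Lemma~\ref{l.egorov} on $[kT,(k+1)T]$ with $(a,b)=(q^3a_\sigma,a_\sigma)$. This gives
\[
q^3y_k\le qy_{k+1}+Cq^k\norm{u(0)}_0.
\]
Divide by $q^{2k+3}$ and sum. As $\sum_kq^{-k}$ converges, we find $y_0\le q^{-2k}y_k+C\norm{u(0)}_0$ for all $k\geq0$.

For $kT\le t<(k+1)T$, we can also apply Lemma~\ref{l.egorov} on $[kT,t]$ with $(a,b)=(a_\sigma,D|\xi|^\sigma)$. Together with (b), it gives $y_k\le qD\norm{u(t)}_\sigma+Cq^k\norm{u(0)}_0$. Since $q^{1-2k}\le q^{3-2t/T}\le2e^{-\kappa\sigma t}$, the last two bounds yield
\begin{equation}\label{e.final}
\norm{u(t)}_\sigma\ge\frac{e^{\kappa\sigma t}}{2D}\Big(\norm{\Op(a_\sigma)u(0)}_0-C_\sigma\norm{u(0)}_0\Big)\quad\text{for all }t\ge0,
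\end{equation}
with $C_\sigma$ independent of $\e$, $t$ and $u$.

It remains to choose the initial data. The set
\[
\Omega:=\big\{f\in\cH^\sigma(M):\ \norm{\Op(a_\sigma)f}_0-C_\sigma\norm{f}_0>\tfrac12\norm{f}_\sigma\big\}
\]
is open. Choose a real $\phi\in C^\infty(M)$ and a cutoff $\psi$ with $\norm{\psi}_0=1$, such that $\di\phi\neq0$ and $\chi(x,\di\phi(x))=1$ on the support of $\psi$. Set $v_N:=\psi e^{iN\phi}$. By (b), both $N^{-\sigma}\norm{\Op(a_\sigma)v_N}_0$ and $N^{-\sigma}\norm{v_N}_\sigma$ tend to $1$, while $\norm{v_N}_0=1$. So $v:=v_N$ belongs to $\Omega$ for $N$ large, and $\Omega$ contains a closed ball of some radius $r>0$ around $v$. For $u(0)$ in this ball, \eqref{e.final} gives $\norm{u(t)}_\sigma\ge(4D)^{-1}e^{\kappa\sigma t}\norm{u(0)}_\sigma$, which proves the theorem.\qed

\end{document}
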